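\documentclass{amsart}
\usepackage{amssymb,latexsym}
\newcommand{\PP}{{\bf P}}
\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{The Ranestad--Schreyer bound by Newton interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ranestad and Schreyer proved that if the annihilator of a form $F$ is
generated in degrees at most $d$, then the apolar algebra of $F$ has
dimension at most $d\cdot\deg\Gamma$ for every finite scheme $\Gamma$
apolar to $F$. We prove this directly from the definitions, by writing
down $d\cdot\deg\Gamma$ forms that span the algebra. Their formulas for
the ranks of monomials then follow from one family of binomial ideals.
\end{abstract}

\maketitle

Let $K$ be a field, and let $S=K[y_0,\ldots,y_n]$ act on
$T=K[x_0,\ldots,x_n]$ by $y_i=\partial/\partial x_i$. For a nonzero form
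$F\in T$, write $F^{\bot}\subset S$ for the ideal of operators that kill
$F$, and put
$$S_F=S/F^{\bot},\qquad \deg F^{\bot}=\dim_K S_F.$$
A finite subscheme $\Gamma$ of $\PP^n=\operatorname{Proj}S$ has degree
$\deg\Gamma=\dim_K H^0(\mathcal O_\Gamma)$. Its ideal $I_\Gamma\subset S$
is spanned by the forms that vanish on $\Gamma$ as a scheme, and $\Gamma$
is called apolar to $F$ when $I_\Gamma\subset F^{\bot}$. The least degree
of such a scheme is the cactus rank $cr(F)$. Allowing only smoothable, or
only smooth, schemes gives the smoothable rank $sr(F)$ and the rank
$r(F)$, so that $cr(F)\leq sr(F)\leq r(F)$.

The proposition and the two corollaries below are due to Ranestad and
Schreyer \cite{RS}. Their proof, reproduced in \cite[Theorem 5.1]{T}, cuts
the cone over $\Gamma$ with a hypersurface from $F^{\bot}$ and invokes
B\'ezout's theorem for schemes that need not be reduced. That step can be
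carried out with Hilbert functions, as is done for related bounds in
\cite[Section 3]{CCCGW} and \cite[Section 2.4]{HJKKS}. One then has to
find a single form in $F^{\bot}$ that avoids all points of $\Gamma$, show
that it is a nonzerodivisor modulo $I_\Gamma$, sum over the resulting
exact sequences, and compare the Hilbert function of $\Gamma$ with its
degree. The proof given here has none of these steps. It treats one point
at a time, and its only operation is to subtract a scalar multiple of one
form from another.

The method is Newton's interpolation procedure. The forms $f_k$ in it are
known as minimal separators, see \cite{GKR} and \cite{KLL}, and similar
filtrations underlie the textbook proof of B\'ezout's theorem
\cite[I.7]{H}. From \cite{RS} we keep the idea of using that the
generators of $F^{\bot}$ have no common zero. No result of these works is
assumed.

\begin{proposition}\label{bound}
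Suppose that $F^{\bot}$ is generated by forms of degree at most $d$. Then
every finite scheme $\Gamma\subset\PP^n$ apolar to $F$ satisfies
$$\deg F^{\bot}\leq d\cdot\deg\Gamma.$$
\end{proposition}

\begin{proof}
Extending $K$ changes neither the hypotheses nor the two degrees, so let
$K$ be algebraically closed. Put $m=\deg\Gamma$. A composition series of
$\mathcal O_\Gamma$ gives subschemes
$$\emptyset=\Gamma_0\subset\Gamma_1\subset\ldots\subset\Gamma_m=\Gamma$$
such that the ideal $L_k\subset\mathcal O_{\Gamma_k}$ of $\Gamma_{k-1}$ is
a one-dimensional vector space, supported at a point $p_k$. Let $f_k$ be a
form of least degree that vanishes on $\Gamma_{k-1}$ but not on
$\Gamma_k$. For each $e\geq0$ choose a form $g_{k,e}$ of degree $e$ with
$g_{k,e}(p_k)\neq0$, and choose it in $F^{\bot}$ when $e\geq d$. This is
possible: $F^{\bot}$ contains a power of every variable, so one of its
generators is nonzero at $p_k$, and we take a suitable multiple of that
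generator.

The products $f_kg_{k,e}$ span $S_F$. Indeed, let $h$ be a form that
vanishes on $\Gamma_{k-1}$ but not on $\Gamma_k$. Then
$e=\deg h-\deg f_k\geq0$. In an affine chart around $p_k$, both $h$ and
$f_kg_{k,e}$ restrict to elements of $L_k$, and the second is nonzero
because $g_{k,e}$ is a unit at $p_k$. So $h-cf_kg_{k,e}$ vanishes on
$\Gamma_k$ for some $c\in K$. At most $m$ such subtractions bring any form
into $I_\Gamma\subset F^{\bot}$.

The products with $e\geq d$ are zero in $S_F$, and there are $dm$ others.
\end{proof}

Taking $\Gamma$ of least degree gives the bound on ranks.

\begin{corollary}\label{cactus}
With $d$ as in Proposition \ref{bound}, we have
$cr(F)\geq\frac1d\deg F^{\bot}$.
\end{corollary}

For monomials, the matching upper bounds are obtained in \cite{RS} from
Bertini's theorem and the smoothability of complete intersections. One
explicit family replaces both. Binomials of the same kind are used in
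\cite{CCG} to find the rank of an arbitrary monomial.

\begin{corollary}\label{monomial}
Let $K$ have characteristic zero, and let $F=x_0^{d_0}\cdots x_n^{d_n}$
with $d_0\leq\ldots\leq d_n$. Then
$$cr(F)=sr(F)=(d_0+1)\cdots(d_{n-1}+1).$$
When all the exponents equal $d$, also $r(F)=(d+1)^n$.
\end{corollary}

\begin{proof}
Call the displayed product $N$. The monomials
$y_0^{a_0}\cdots y_n^{a_n}$ with all $a_i\leq d_i$ send $F$ to nonzero
multiples of distinct monomials, and the other monomials kill $F$. Hence
$F^{\bot}=(y_0^{d_0+1},\ldots,y_n^{d_n+1})$ has degree $N(d_n+1)$, and
$cr(F)\geq N$ by Corollary \ref{cactus}.

Now let $Z_t\subset\{y_n\neq0\}$ be the scheme defined by
$$J_t=\bigl(y_i^{d_i+1}-t\,y_n^{d_i+1}\;:\;0\leq i<n\bigr).$$
The generators are monic polynomials over $K[t,y_n]$ in separate
variables, so $S[t]/J_t$ is free of rank $N$ over $K[t,y_n]$. Thus the
$Z_t$ form a flat family of degree $N$, and for each value of $t$ the
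ideal $J_t$ is saturated, that is, $J_t=I_{Z_t}$. For $t\neq0$ the
polynomials $u^{d_i+1}-t$ have distinct roots, so $Z_t$ is smooth.
Therefore $Z_0$ is smoothable, and $J_0\subset F^{\bot}$ gives
$sr(F)\leq N$. If the exponents are all equal, then $J_1\subset F^{\bot}$
too, and $r(F)\leq N$.
\end{proof}

\begin{remark}
In characteristic $p>0$, let $S$ act by contraction. The proof of
Proposition \ref{bound} is unchanged. So is the proof of the first formula
in Corollary \ref{monomial}, once $t\,y_n^{d_i+1}$ is replaced by
$t\,y_iy_n^{d_i}$ for those $i$ with $p\mid d_i+1$. The proof of the
second works when $p\nmid d+1$. Some restriction is necessary: for
$F=x_0x_1$ and $p=2$, every nonzero quadric in $F^{\bot}$ is a square over
$\overline K$, so $r(F)>2$.
\end{remark}

\begin{remark}
Since each point has its own forms $g_{k,e}$, the proof of Proposition
\ref{bound} gives a finer inequality. Let $K$ be algebraically closed, and
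let $\delta(q)\leq d$ be the least degree of a form in $F^{\bot}$ that is
nonzero at the point $q$. Choosing $g_{k,e}\in F^{\bot}$ as soon as
$e\geq\delta(p_k)$, we get
$$\deg F^{\bot}\leq\sum_{q\in\Gamma}\delta(q)\,
\dim_K\mathcal O_{\Gamma,q}.$$
For the monomial of Corollary \ref{monomial}, this forces
$\delta(q)=d_n+1$ at every point of an apolar scheme of least degree. Such
a scheme is therefore supported on the linear space where $y_i=0$ for all
$i$ with $d_i<d_n$.
\end{remark}

\end{document}
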